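\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bqed}{\hfill$\blacksquare$}

\title{{\bf On the Superlocal Reed Conjecture for Claw-Free Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The {\em superlocal conjecture} of Edwards and King bounds the chromatic number of a graph by the degrees and clique sizes at the two ends of a single edge. It strengthens both Reed's $\omega$, $\Delta$, $\chi$ conjecture and King's local version of it. In this paper we prove the superlocal conjecture for all claw-free graphs. In particular, the local conjecture holds for these graphs, which settles a problem left open by King and Reed.
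\end{abstract}

\section{Introduction}
\label{intro}

{\em Claw-free} graphs are the graphs with no induced $K_{1,3}$. They form one of the main classes for which Reed's conjecture \cite{Reed}, $\chi\leq\lceil(\Delta+1+\omega)/2\rceil$, is known: it was proved for line graphs by King, Reed and Vetta \cite{KRV}, and then for quasi-line graphs and claw-free graphs by King and Reed \cite{KR08,KR}. In Reed's bound, $\Delta$ and $\omega$ may be attained in unrelated parts of the graph. Let $d(v)$ be the degree of $v$ and $\omega(v)$ the size of a largest clique containing $v$. King \cite{King} conjectured the {\em local} bound
\begin{equation}\label{local}
\chi(G)\leq \max_{v\in V(G)}\left\lceil \frac{d(v)+1+\omega(v)}{2}\right\rceil ,
\end{equation}
and Edwards and King \cite{EK} conjectured, for graphs with at least one edge, the stronger {\em superlocal} bound
\begin{equation}\label{superlocal}
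\chi(G)\leq \max_{uv\in E(G)}\left\lceil \frac{d(u)+d(v)+\omega(u)+\omega(v)+2}{4}\right\rceil .
\end{equation}
Bound (\ref{local}) is known for quasi-line graphs \cite{CKPS} and for claw-free graphs with stability number at most three \cite{King} (see also \cite{KR}). Bound (\ref{superlocal}) is known for quasi-line graphs and for graphs with stability number at most two \cite{EK}. Cranston and Rabern \cite{CR} gave other proofs for line graphs. King and Reed \cite{KR} single out (\ref{local}) for general claw-free graphs as the main problem left open by their work, and to our knowledge it has remained open.

\smallskip
In this paper we prove that every claw-free graph satisfies (\ref{superlocal}), and hence (\ref{local}) (Theorem \ref{main}).

The idea comes from the recognition algorithm for fuzzy circular interval graphs of Oriolo, Pietropaoli and Stauffer \cite{OPS}. There, a homogeneous pair of cliques is replaced by a small gadget that retains what the rest of the graph can see of the pair, and a solution for the reduced graph is lifted back. (Reductions of homogeneous pairs for coloring appear in \cite{CO,KR08,KR}.) We {\em reduce} two larger configurations in this way. The first is a side of a {\em clique 2-join}, that is, a homogeneous pair of cliques with an arbitrary interior attached to it. We show that either colorings of the two sides can be combined, or one side can be replaced by a single vertex. Minimizing the number of colors shared by two end cliques is a device from \cite{KR08,CKPS,KR}, where the coloring of one side is then extended by a case analysis of the other. We minimize on both sides, and need no description of either. The second configuration is a homogeneous {\em triple} of cliques that induces a line graph. What remains is handled by the structure theorem of Chudnovsky and Seymour \cite{CS5} and the {\em good triads} of King and Reed \cite{KR}.

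\smallskip
Section \ref{sec:claw} collects the results we use from the literature and the first properties of a minimum counterexample. In Section \ref{sec:join} we reduce clique 2-joins, and in Section \ref{sec:triple} we reduce triples of cliques. Section \ref{sec:color} deals with one sporadic family and completes the proof.

\smallskip
Some notation ends this introduction. Graphs are finite and simple. We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. Two vertices $u,v$ are {\em twins} if $N[u]=N[v]$. Two disjoint sets are {\em complete} ({\em anti-complete}) to each other if all (no) edges between them are present. A {\em triad} is a stable set of size three. A $k$-coloring is always proper, but need not use all $k$ colors.

\begin{definition}
The {\em load} of a vertex $v$ is $f(v)=d(v)+1+\omega(v)$. For an integer $k\geq 1$, a graph is {\em $k$-bounded} if $f(u)+f(v)\leq 4k$ for every edge $uv$.
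\end{definition}

Bound (\ref{superlocal}) says that $k$-bounded graphs are $k$-colorable. Loads do not increase in subgraphs, so every subgraph of a $k$-bounded graph is $k$-bounded.

\section{Claw-free graphs}
\label{sec:claw}

A vertex is {\em bisimplicial} if its neighborhood is the union of two cliques, and a graph is {\em quasi-line} if all its vertices are bisimplicial. Fuzzy circular interval graphs are quasi-line, and this is all we need to know about them. A graph is {\em three-cliqued} if its vertex set is the union of three cliques.

\begin{theorem}\label{EK} {\em \cite{EK}}
A $k$-bounded graph that is quasi-line, or has no triad, is $k$-colorable.
\end{theorem}

A {\em homogeneous pair of cliques} is a pair $(A,B)$ of disjoint non-empty cliques, with $|A\cup B|\geq 3$, such that every other vertex is complete or anti-complete to $A$, and likewise to $B$. The pair is {\em skeletal} if deleting any edge between $A$ and $B$ lowers the clique number of $G[A\cup B]$. In that case a single clique contains all the edges between $A$ and $B$. A graph is {\em skeletal} if all its homogeneous pairs of cliques are.

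\begin{theorem}\label{skeletal} {\em \cite[Section 2]{KR}}
Every claw-free graph has a skeletal claw-free subgraph with the same chromatic number.
\end{theorem}

Let $H$ be a graph and $F$ a set of pairwise disjoint non-edges of $H$. A graph is a {\em thickening} of $(H,F)$ if its vertex set has a partition into non-empty cliques $I_v$, $v\in V(H)$, such that $I_u$ and $I_v$ are complete to each other if $uv\in E(H)$, neither complete nor anti-complete if $uv\in F$, and anti-complete otherwise. The thickening is {\em antiprismatic} if, for every $F'\subseteq F$ and every triad $T$ of $H+F'$, each vertex of $H+F'$ outside $T$ has exactly two neighbors in $T$.

\begin{definition}\label{ico} {\em \cite{CS5}}
Let $H_0$ be the icosahedron on $v_0,\dots,v_{11}$: for $1\leq i\leq 10$, $v_i$ is adjacent to $v_{i+1}$ and $v_{i+2}$ (indices modulo $10$, taken in $\{1,\dots,10\}$), to $v_0$ if $i$ is odd, and to $v_{11}$ if $i$ is even. Let $H_1=H_0-v_{11}$ and $H_2=H_1-v_{10}$. An {\em icosahedral thickening} is a thickening of $(H_0,\emptyset)$, of $(H_1,\emptyset)$, or of $(H_2,F)$ with $F\subseteq\{v_1v_4,v_6v_9\}$.
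\end{definition}

\begin{definition} {\em \cite{KR}}
A triad $T$ is {\em good} if every vertex $v\notin T$ has two neighbors in $T$ or satisfies $N[v]\subseteq N[t]$ for some $t\in T$.
\end{definition}

\begin{definition}\label{triple}
A {\em line triple} consists of three disjoint cliques $A,B,C$ and a partition of $U=A\cup B\cup C$ into {\em blocks}, such that:
\begin{itemize}
\item[(i)] two vertices in different cliques among $A,B,C$ are adjacent if and only if they are in the same block;
\item[(ii)] every vertex outside $U$, if any, is complete to two of $A,B,C$ and anti-complete to the third;
\item[(iii)] $U$ contains a triad.
\end{itemize}
\end{definition}

Condition (i) says that $G[U]$ is the line graph of a bipartite multigraph with three vertices on one side; the blocks are the stars of the other side.

\begin{theorem}\label{KR} {\em \cite[Sections 2 and 4]{KR}}
Let $G$ be a skeletal claw-free graph with a triad. If $G$ is an antiprismatic thickening, then it has a good triad. If $G$ is three-cliqued, then it has a good triad or a line triple.
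\end{theorem}

In the terminology of \cite{KR}, a skeletal three-cliqued claw-free graph that is not an antiprismatic thickening is a hex-join with one term in a basic class (the other term may be empty). A term in the class $\mathcal{TTC}_1$ is a line triple, and a term in any other class is shown there to yield a good triad.

We need only the following weak form of the structure theorem.

\begin{theorem}\label{CS} {\em \cite[7.2]{CS5}}
Let $G$ be a connected claw-free graph that is not three-cliqued, not a fuzzy circular interval graph, and not an icosahedral or antiprismatic thickening. Then there are a partition of $V(G)$ into at least two non-empty sets, called {\em strips}, and a family of cliques, called {\em hubs}, with one or two hubs assigned to each strip, such that the following hold.
\begin{itemize}
\item[(i)] A strip meets only hubs assigned to it, and every edge between two strips lies in a hub.
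\item[(ii)] If $v$ lies in exactly one hub $K$, then $N(v)\setminus K$ is a clique. If $v$ lies in two hubs $K,L$, then $N[v]=K\cup L$.
\item[(iii)] If a strip $S$ has two hubs and $S^\circ$ is the set of its vertices in no hub, then either
\begin{itemize}
\item[(a)] every vertex of $S^\circ$ is bisimplicial; or
\item[(b)] $S^\circ$ is a clique; or
\item[(c)] there are non-adjacent $t,t'\in S^\circ$ such that every vertex of $S$ in exactly one hub is adjacent to $t$ or $t'$, and every vertex of $S^\circ\setminus\{t,t'\}$ is adjacent to both or is a twin of one of them.
\end{itemize}
\end{itemize}
\end{theorem}

Items (i) and (ii) restate axioms of a strip-structure in \cite{CS5}. Item (iii) is read off the list of strips with two ends. Case (a) covers one-vertex strips and the class $\mathcal Z_1$, and case (b) covers $\mathcal Z_2,\mathcal Z_3,\mathcal Z_4$. Case (c) covers $\mathcal Z_5$, with $t,t'$ taken from the two vertices of its $6$-hole that lie in neither end.

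\smallskip
A {\em counterexample} is a pair $(G,k)$ such that $G$ is claw-free, $k$-bounded and not $k$-colorable. It is {\em minimum} if $G$ has as few vertices as possible and, subject to this, as few edges as possible.

\begin{lemma}\label{basic}
Let $(G,k)$ be a minimum counterexample. Then $G$ is connected and skeletal, has minimum degree at least $k$, and has no clique cutset. Moreover, $G$ is not quasi-line, and it has a triad but no good triad.
\end{lemma}

\begin{proof}
Every proper induced subgraph of $G$ is $k$-colorable. This gives connectivity, the degree bound and the absence of clique cutsets. By Theorems \ref{EK} and \ref{skeletal}, $G$ is not quasi-line, has a triad and is skeletal. Since $G$ has an edge and both its ends have load at least $4$, we have $k\geq 2$.

Suppose that $T$ is a good triad and let $v\notin T$. When $T$ is deleted, either $d(v)$ drops by at least two, or $N[v]\subseteq N[t]$ for some $t\in T$ and both $d(v)$ and $\omega(v)$ drop. So $G-T$ is $(k-1)$-bounded, hence $(k-1)$-colorable, and $G$ is $k$-colorable, a contradiction.
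\end{proof}

\section{Clique 2-joins in a minimum counterexample}
\label{sec:join}

We begin with a configuration that extends the homogeneous pairs of cliques found in compositions of strips.

\begin{definition}\label{join}
A {\em clique 2-join} of $G$ consists of a partition $V(G)=V_1\cup V_2\cup W$, where $W$ may be empty, and two cliques $K,L$ with $K\cap L=W$, such that:
\begin{itemize}
\item[(i)] the sets $X_i=K\cap V_i$ and $Y_i=L\cap V_i$ are non-empty for $i=1,2$;
\item[(ii)] every edge with ends in two different parts lies in $K$ or in $L$.
\end{itemize}
\end{definition}

The aim of this section is to show that a minimum counterexample has no clique 2-join (Theorem \ref{nojoin}). The proof rests on the fact that a coloring of one side matters to the other side only through one number (Lemma \ref{glue}).

Fix a clique 2-join and an integer $k$, and let
\[
w=|W|,\qquad a=k-|K|,\qquad b=k-|L|.
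\]
Consider a $k$-coloring of $G[V_i]$. A color is {\em absent} if it does not occur on $X_i\cup Y_i$. It is {\em shared} if it occurs on both $X_i$ and $Y_i$, and then the two vertices of $X_i\cup Y_i$ with that color are called shared too. The coloring is {\em admissible} if at least $w$ colors are absent. Its {\em overlap} $o_i$ is the number of shared colors, and its {\em surplus} $z_i$ is the number of absent colors minus $w$. Thus $z_i=k-w-|X_i|-|Y_i|+o_i$, and any two colorings of the two sides satisfy
\begin{equation}\label{identity}
(z_1-o_2)+(z_2-o_1)=a+b.
\end{equation}

\begin{lemma}\label{glue}
Suppose that $a,b\geq0$. If the two sides have admissible colorings with $o_1\leq z_2$ and $o_2\leq z_1$, then $G$ is $k$-colorable.
\end{lemma}

\begin{proof}
We match the colors of the first side with those of the second, and identify matched colors. Match $w$ absent colors of one side with $w$ absent colors of the other, and use them on $W$. Match the shared colors of each side with further absent colors of the other side; the hypothesis makes this possible.

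On each side $m=k-w-o_1-o_2$ colors remain. On the first side, list the colors of $X_1$, then the absent ones, then those of $Y_1$. On the second side, list the colors of $Y_2$, then the absent ones, then those of $X_2$. Match the two lists in order. Since $(|X_1|-o_1)+(|X_2|-o_2)=m-a\leq m$, no color of $X_1$ is matched with a color of $X_2$. The same holds for $Y_1$ and $Y_2$. So no color is repeated on $K$ or on $L$, and the coloring is proper.
\end{proof}

For $u\in X_i$ let $O(u)=N(u)\setminus K$, and for $u\in Y_i$ let $O(u)=N(u)\setminus L$. In both cases $O(u)\subseteq V_i$. For $u\in X_i$ we have $d(u)+1=|K|+|O(u)|$ and $\omega(u)\geq|K|$, so
\begin{equation}\label{load}
f(u)\geq 2k-2a+|O(u)|\quad (u\in X_i),\qquad\text{and similarly}\qquad f(u)\geq 2k-2b+|O(u)|\quad (u\in Y_i).
\end{equation}
If $G$ is claw-free, then $O(u)$ is a clique, because $u$ has a neighbor in $V_{3-i}$ that is anti-complete to $O(u)$.

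\begin{theorem}\label{nojoin}
If $(G,k)$ is a minimum counterexample, then $G$ has no clique 2-join.
\end{theorem}

\begin{proof}
Suppose that it has one. The clique $K$ has at least two vertices, each of load at least $2|K|$, so $a\geq0$; likewise $b\geq 0$. The graph $G[V_i\cup W]$ is $k$-colorable, so each side has an admissible coloring. Fix on each side one with minimum overlap. By Lemma \ref{glue} we may assume that $o_1>z_2$, and by exchanging $K$ and $L$ we may assume that $a\leq b$. By (\ref{identity}),
\begin{equation}\label{z1}
z_1\geq a+b+o_2+1 .
\end{equation}

\begin{claim}\label{c1}
Every shared vertex $u$ of the first side has $|O(u)|\geq z_1+w$. Moreover, $o_1=1$ and $z_2=0$.
\end{claim}
If some absent color did not occur on $O(u)$, we could give it to $u$. This lowers the overlap and the surplus by one. The new coloring is admissible because $z_1\geq1$, a contradiction. So $|O(u)|\geq z_1+w$.

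If $u\in X_1$, then (\ref{load}) and (\ref{z1}) give $f(u)\geq 2k+b-a+1>2k$. Two such vertices would be adjacent, which is impossible in a $k$-bounded graph. Hence $0\leq z_2<o_1\leq1$.
\bqed

\smallskip
Let $x\in X_1$ and $y\in Y_1$ be the two shared vertices, and put $o=o_2$ and $s=|X_1|+|Y_1|$. Equality now holds in (\ref{z1}), and $z_1+w=k-s+1$. Therefore
\begin{equation}\label{k}
k=a+b+o+w+s .
\end{equation}
Claim \ref{c1} and (\ref{load}) give
\begin{equation}\label{fxy}
f(x)\geq 2k+b-a+o+1,\qquad f(y)\geq 2k+a-b+o+1 .
\end{equation}
In particular, every neighbor of $x$ has load less than $2k$. Since $O(x)\cup\{x\}$ is a clique, we also have $f(x)\geq|K|+2|O(x)|+1\geq 3k-a-2s+3$. By (\ref{k}) this reads
\begin{equation}\label{fx}
f(x)\geq 2k+b+o+w+3-s .
\end{equation}

\begin{claim}\label{c2}
$W=\emptyset$.
\end{claim}
Let $u\in W$. By (\ref{k}), $d(u)+1=|K|+|L|-w=k+o+s$. Also $\omega(u)\geq k-a$. Together with (\ref{fx}), this gives $f(u)+f(x)\geq 4k+b-a+3>4k$, although $u$ and $x$ are adjacent.
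\bqed

\begin{claim}\label{c3}
In every $k$-coloring of $G[V_2]$, all $k$ colors occur on $X_2\cup Y_2$.
\end{claim}
Otherwise take a coloring of $G[V_2]$ whose surplus $z$ is positive and as small as possible. Its overlap is $o+z$. If $z\leq a+b+1$, then $o+z\leq z_1$ and $o_1\leq z$, so Lemma \ref{glue} colors $G$. Hence $z\geq a+b+2$. Let $u\in X_2$ be a shared vertex. It is adjacent to $x$, so $f(u)<2k$, and (\ref{load}) gives $|O(u)|<2a<z$. Thus $u$ can be recolored with an absent color. The new surplus is $z-1>0$, against the choice of $z$.
\bqed

\begin{claim}\label{c4}
$|Y_1|\geq3$.
\end{claim}
Take a $k$-coloring of $G[V_2]$. As $|Y_2|<|L|\leq k$, Claim \ref{c3} gives a vertex $u\in X_2$ whose color does not occur on $Y_2$. Every color not on $X_2$ occurs on $O(u)$: otherwise we could give it to $u$, and the old color of $u$ would become absent. So $|O(u)|\geq k-|X_2|=a+|X_1|$, and $f(u)\geq 2k-a+|X_1|$ by (\ref{load}). Adding (\ref{fx}), we obtain $4k\geq f(u)+f(x)\geq 4k+b-a+3-|Y_1|$.
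\bqed

\smallskip
We can now define the reduction. Let $G^+$ be obtained from $G$ by replacing $V_1$ with a single vertex $p$, whose neighborhood is $X_2\cup Y_2$. This graph has fewer vertices than $G$, and by Claim \ref{c3} it is not $k$-colorable. It is claw-free: $p$ is bisimplicial, and a claw with center $u$ and leaf $p$ would have its other two leaves in the clique $O(u)$. To reach a contradiction, it remains to show that $G^+$ is $k$-bounded. We write $f^+$ and $\omega^+$ for values in $G^+$.

\begin{claim}\label{c5}
$f^+(p)\leq\min\{f(x),f(y)\}-1$.
\end{claim}
Let $Q$ be a largest clique of $G[X_2\cup Y_2]$, and write $|Q|=k-r$. If $Q\subseteq Y_2$, then $r\geq b+|Y_1|\geq b+3$. Otherwise let $u\in Q\cap X_2$. As $d(u)\geq k$, we have $f(u)\geq 2k+1-r$. Since $f(u)+f(x)\leq4k$, inequality (\ref{fxy}) gives $r\geq b-a+2$. So $r\geq b-a+2$ in both cases.

The degree of $p$ is $|X_2|+|Y_2|=k+o$, because $z_2=w=0$. Therefore $f^+(p)=2k+o+2-r\leq 2k+o+a-b$, and the claim follows from (\ref{fxy}) and $a\leq b$.
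\bqed

\begin{claim}\label{c6}
Let $u\in V_2$. If $u\in Y_2$, then $f^+(u)\leq f(u)-1$. If $u\in X_2$, then $f^+(u)\leq f(u)+1$, and equality implies that $u$ has no neighbor in $V_2\setminus(X_2\cup Y_2)$. In all other cases $f^+(u)=f(u)$.
\end{claim}
Only the vertices of $X_2\cup Y_2$ are affected by the reduction, and for them $\omega^+(u)\leq\omega(u)+1$. The degree drops by $|Y_1|-1\geq2$ on $Y_2$ and by $|X_1|-1\geq0$ on $X_2$. This gives the inequalities.

Suppose that $u\in X_2$ and $f^+(u)=f(u)+1$. Then $u$ lies in a clique $Q\subseteq X_2\cup Y_2$ of size $\omega(u)$. There is a vertex $u'\in Q\cap Y_2$, since otherwise $Q\cup\{x\}$ would be a clique. Suppose that $t\in V_2\setminus(X_2\cup Y_2)$ is adjacent to $u$. As $O(u)$ is a clique, $t$ is complete to $Q\cap Y_2$. As $O(u')$ is a clique, $t$ is then complete to $Q\cap X_2$. So $Q\cup\{t\}$ is a clique, a contradiction.
\bqed

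\smallskip
We check the edges of $G^+$ in three groups.

(i) Consider an edge $pu$. By Claims \ref{c5} and \ref{c6}, $f^+(p)+f^+(u)$ is at most $f(x)+f(u)$ if $u\in X_2$, and at most $f(y)+f(u)$ if $u\in Y_2$. Here $xu$, respectively $yu$, is an edge of $G$, so the sum is at most $4k$.

(ii) Consider an edge inside $X_2$. Both ends are adjacent to $x$ in $G$, so they have load at most $2k-1$ in $G$ and at most $2k$ in $G^+$.

(iii) On any other edge, the sum of the two loads does not increase, by Claim \ref{c6}.

Thus $(G^+,k)$ is a smaller counterexample, a contradiction.
\end{proof}

\section{A reduction for line triples}
\label{sec:triple}

In this section we show that a minimum counterexample has no line triple (Theorem \ref{notriple}). Call a block {\em mixed} if it meets at least two of $A,B,C$. The operation we use is the following.

\begin{definition}
Let $P$ be a mixed block of a line triple of $G$. The {\em reduction} $G|_P$ is obtained from $G$ by deleting all edges that join two vertices of $P$ lying in different cliques among $A,B,C$.
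\end{definition}

\begin{lemma}\label{clawfree}
If $G$ is claw-free, then so is $G|_P$.
\end{lemma}

\begin{proof}
Two leaves of a claw of $G|_P$ must be the ends of a deleted edge, say $u\in A\cap P$ and $v\in B\cap P$. In $G|_P$ these two vertices have no common neighbor in $U$. So the center is outside $U$; it is complete to $A\cup B$ and anti-complete to $C$. The third leaf is adjacent to the center, so it is not in $C$. It is adjacent to neither $u$ nor $v$, so it is neither in $A\cup B$ nor outside $U$. This is impossible.
\end{proof}

To lift a coloring from $G|_P$ to $G$, we shall permute colors inside each of $A,B,C$. The next lemma says exactly when this can be done.

Fix sets of colors $\Gamma_A,\Gamma_B,\Gamma_C$ of sizes $|A|,|B|,|C|$. An {\em arrangement} assigns the colors of $\Gamma_A$ bijectively to $A$, and likewise for $B$ and $C$. A {\em conflict} is a pair of vertices with the same color in the same block. If $D$ is a union of some of $A,B,C$, we let $n(D)$ be the number of colors used on $D$. We let $\tau=|\Gamma_A\cap\Gamma_B\cap\Gamma_C|$. These numbers do not depend on the arrangement. If $m_\gamma$ is the number of vertices of $U$ with color $\gamma$, then
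\begin{equation}\label{capacity}
|U|-\tau=\sum_\gamma\min\{2,m_\gamma\}\geq n(U).
\end{equation}

\begin{lemma}\label{arrange}
For any partition of $U$ into blocks, there is an arrangement without conflicts if and only if:
\begin{itemize}
\item[(C1)] $|P\cap D|\leq n(D)$ for every block $P$ and every union $D$ of some of $A,B,C$;
\item[(C2)] $|P|+|Q|\leq|U|-\tau$ for every two distinct blocks $P,Q$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em Necessity.} A block without conflicts contains each color at most once. This gives (C1) and, by (\ref{capacity}), also (C2).

\smallskip
{\em Sufficiency.} Both conditions are inherited when the partition is refined; for two parts of the same block, (C2) follows from (C1) and (\ref{capacity}). We use induction on $|U|$ minus the number of blocks. There is nothing to prove if all blocks are singletons. Otherwise, move one vertex from a larger block into a block of its own and apply induction. For the original partition, this gives an arrangement with at most one conflict.

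Suppose that no arrangement is free of conflicts, and consider any arrangement with exactly one conflict. By symmetry, the conflict consists of $u\in A\cap P$ and $v\in B\cap P$, of color $\gamma$. If $\gamma$ occurs on $C$, let $c\in C$ be its vertex and $Q$ the block of $c$; then $Q\neq P$. Each of the next two claims holds for every arrangement with exactly one conflict, with the cliques renamed accordingly.

\begin{claim}\label{d1}
If a color $\delta$ occurs on $A\cup B$ but not on $P$, then $c$ exists, $m_\delta=1$, and the vertex of color $\delta$ is in $Q$.
\end{claim}
Say $u'\in A$ has color $\delta$. Exchanging the colors of $u$ and $u'$ removes all conflicts, unless $c$ exists and $u'\in Q$. By the same argument, a vertex of $B$ with color $\delta$ would be in $Q$, and would form a second conflict with $u'$. If $c'\in C$ has color $\delta$, then $c'\notin P\cup Q$. We then exchange the colors of $u,u'$ and those of $c,c'$. The classes become $\{u',v,c'\}$ and $\{u,c\}$, and no conflict remains, a contradiction. So $m_\delta=1$.
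\bqed

\begin{claim}\label{d2}
Every color that occurs on $A\cup B$ occurs on $P$.
\end{claim}
Otherwise, by Claim \ref{d1} and symmetry, some $u'\in A\cap Q$ is the only vertex of a color $\delta$. Exchange the colors of $u$ and $u'$. The new arrangement has exactly one conflict, namely $\{u',c\}$ in $Q$, and the third vertex of color $\gamma$ is in $P$. Apply Claim \ref{d1} to both arrangements, and consider a color $\epsilon\neq\gamma,\delta$.

If $m_\epsilon\geq2$, then $\epsilon$ occurs on both $A\cup B$ and $A\cup C$, so it occurs on both $P$ and $Q$. If $m_\epsilon=1$, then its vertex is in $P\cup Q$. In addition, $P\cup Q$ contains the vertex of color $\delta$ and all three vertices of color $\gamma$. By (\ref{capacity}), $|P|+|Q|>|U|-\tau$, against (C2).
\bqed

\smallskip
Since $P$ contains a conflict, (C1) with $D=U$ gives a color $\epsilon$ that occurs on $U$ but not on $P$. By Claim \ref{d2}, it occurs only at one vertex $e\in C$, in some block $R\neq P$. Likewise, (C1) with $D=A\cup B$ gives a color $\delta$ that occurs on $A\cup B$ but not on $P\cap(A\cup B)$. By Claim \ref{d2}, it occurs at some $c'\in C\cap P$.

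Exchange the colors of $c'$ and $e$, so that $\delta$ no longer occurs on $P$. By Claim \ref{d2}, this must create a second conflict. So some vertex of $R\cap(A\cup B)$ has color $\delta$, say $u'\in A\cap R$. Now exchange also the colors of $u$ and $u'$. The class of $\epsilon$ is $\{c'\}$. The class of $\delta$ consists of $u\in P$, $e\in R$, and possibly a vertex of $B$ outside $P\cup R$. The class of $\gamma$ consists of $u'\in R$, $v\in P$, and possibly $c\notin P$. So the only possible conflict is $\{u',c\}$ in $R$, and by assumption it is a conflict. But $\epsilon$ occurs on $A\cup C$ and not on $R$. This contradicts Claim \ref{d2} for the present arrangement.
\end{proof}

\begin{theorem}\label{notriple}
If $(G,k)$ is a minimum counterexample, then $G$ has no line triple.
\end{theorem}

\begin{proof}
Suppose that it has one. Call a set of blocks {\em independent} if it can be matched injectively to the cliques $A,B,C$, with each block meeting its clique. The independent sets form a transversal matroid, which has rank three because $U$ contains a triad.

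Assume first that the set of all mixed blocks is independent. Extending it to a basis, we get a triad $T\subseteq U$ that meets every mixed block. A vertex outside $U$ has two neighbors in $T$. Let $v\in U\setminus T$, and let $t\in T$ lie in the same clique as $v$. If the block of $v$ is not mixed, or contains $t$, then $N[v]\subseteq N[t]$. Otherwise $v$ is adjacent to $t$ and to the vertex of $T$ in its block. So $T$ is good, against Lemma \ref{basic}.

By Hall's theorem, we are left with two cases: there are at least four mixed blocks, or there are exactly three and they all avoid the same clique.

\begin{claim}\label{d3}
There is a mixed block $P$ such that:
\begin{itemize}
\item[(i)] at least two other blocks have size at least $|P|$;
\item[(ii)] $|P\cap(D\cup D')|\leq\max\{|D|,|D'|\}$ for all distinct $D,D'\in\{A,B,C\}$.
\end{itemize}
\end{claim}
If there are exactly three mixed blocks and they avoid $C$, say, take the smallest. It has size at most $(|A|+|B|)/3$, and both conditions hold.

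Otherwise take mixed blocks $P_1,\dots,P_4$ in non-decreasing order of size. Both $P_1$ and $P_2$ satisfy (i). Suppose that both violate (ii). They cannot do so for the same pair $D,D'$, since they are disjoint. So one of the two pairs contains a largest of the cliques $A,B,C$. Then $P_2,P_3,P_4$ are all larger than that clique, and their total size exceeds $|U|$, a contradiction.
\bqed

\smallskip
The graph $G|_P$ is $k$-bounded and has fewer edges than $G$. By Lemma \ref{clawfree} and minimality, it has a $k$-coloring. Let $\Gamma_A,\Gamma_B,\Gamma_C$ be the sets of colors on $A,B,C$. The blocks other than $P$ are cliques of $G|_P$, so they satisfy (C1) and (C2).

We verify the conditions that involve $P$. Condition (C1) is trivial when $D$ is a single clique. It follows from Claim \ref{d3}(ii) when $D$ is a union of two cliques, and from Claim \ref{d3}(i) when $D=U$. For (C2), let $Q\neq P$ be a block. By Claim \ref{d3}(i) there is a block $Q'\neq P,Q$ with $|Q'|\geq|P|$, and then $|P|+|Q|\leq|Q'|+|Q|\leq|U|-\tau$.

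By Lemma \ref{arrange}, we can permute the colors inside each of $A,B,C$ so that no block has a conflict. Every vertex outside $U$ is complete or anti-complete to each of the three cliques. So the result is a $k$-coloring of $G$, a contradiction.
\end{proof}

\section{Coloring claw-free graphs}
\label{sec:color}

One family still needs a separate argument. King and Reed \cite{KR} also treat icosahedral thickenings separately. Here we remove four stable sets at once.

\begin{lemma}\label{noico}
If $(G,k)$ is a minimum counterexample, then $G$ is not an icosahedral thickening.
\end{lemma}

\begin{proof}
Suppose that $G$ is a thickening of $(H,F)$ as in Definition \ref{ico}, and write $I_i$ for $I_{v_i}$. Choose a vertex $r_i$ in each $I_i$, with $r_i$ adjacent to $r_j$ whenever $v_iv_j\in F$. Since $G$ is skeletal, $N[u]\subseteq N[r_i]$ for all $u\in I_i$. Let $R$ be the set of chosen vertices. It is covered by four stable sets, with indices
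\[
\{0,2,6\},\qquad\{3,9,11\},\qquad\{4,7,10\},\qquad\{1,5,8\},
\]
where the indices of deleted vertices are ignored. The adjacent vertices $r_0$ and $r_5$ have load at least $9$, so $k\geq5$. It is enough to show that $G-R$ is $(k-4)$-bounded, since it is then $(k-4)$-colorable by minimality.

The two ends of any pair in $E(H)\cup F$ have a common neighbor in $H$. So every maximal clique of $G$ meets at least three of the sets $I_i$, and it contains $r_i$ whenever it meets $I_i$. Hence, for $u\in I_i\setminus R$, deleting $R$ lowers $\omega(u)$ by at least $3$, and lowers $d(u)$ by at least $1+d_H(v_i)$. All degrees in $H$ are at least $4$, except that $v_2$ and $v_8$ have degree $3$ when $H=H_2$. So $f(u)$ drops by at least $8$ in general, and by at least $7$ in the exceptional case.

Let $uu'$ be an edge of $G-R$. If neither end is exceptional, then $f(u)+f(u')$ drops by at least $16$, as required. Suppose that $H=H_2$ and $u\in I_2$. Then $N[u]\subseteq N[r_3]\setminus\{r_0,r_5\}$, so $f(u)\leq f(r_3)-2$ and $r_3$ is adjacent to $u'$. Thus $f(u)+f(u')\leq4k-2$, and the drop of at least $14$ suffices. If $u\in I_8$, the same argument works with $r_7$ in place of $r_3$.
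\end{proof}

We now have all the pieces of the main theorem.

\begin{theorem}\label{main}
Every claw-free graph $G$ with at least one edge satisfies
\[
\chi(G)\leq \max_{uv\in E(G)}\left\lceil \frac{d(u)+d(v)+\omega(u)+\omega(v)+2}{4}\right\rceil .
\]
\end{theorem}

\begin{proof}
Otherwise there is a minimum counterexample $(G,k)$. By Lemma \ref{basic} and Theorems \ref{KR} and \ref{notriple}, $G$ is neither three-cliqued nor an antiprismatic thickening. It is not an icosahedral thickening, by Lemma \ref{noico}. It is not quasi-line, and hence not a fuzzy circular interval graph. So $G$ has strips and hubs as in Theorem \ref{CS}.

Let $v$ be a vertex that is not bisimplicial, and let $S$ be its strip. By Theorem \ref{CS}(ii), $v$ lies in no hub. If $S$ had only one hub $K$, then the clique $K\cap S$ would separate $v$ from the other strips. So $S$ has two hubs $K,L$. Put
\[
W=K\cap L,\qquad V_1=S\setminus W,\qquad V_2=V(G)\setminus(S\cup W).
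\]
By Theorem \ref{CS}(i) and (ii), every edge between two of these three sets lies in $K$ or in $L$.

Suppose that $V_2\neq\emptyset$. If $K$ misses $V_1$ or $V_2$, then the clique $L\setminus V_2$ separates $v$ from $V_2$, against Lemma \ref{basic}. The same holds with $K$ and $L$ exchanged. So we have a clique 2-join, against Theorem \ref{nojoin}.

Hence $V_2=\emptyset$ and $V(G)=K\cup L\cup S^\circ$. As there are at least two strips, there is a vertex $u\in W$. Case (a) of Theorem \ref{CS}(iii) is excluded by $v$. Case (b) is excluded because $G$ is not three-cliqued. In case (c), $T=\{u,t,t'\}$ is a triad. The other vertices of $W$ are twins of $u$. A vertex in exactly one of $K,L$ is adjacent to $u$ and to one of $t,t'$. Every other vertex of $S^\circ$ is adjacent to both $t$ and $t'$, or is a twin of one of them. So $T$ is good, against Lemma \ref{basic}.
\end{proof}

The right-hand side of (\ref{superlocal}) is at most that of (\ref{local}), and (\ref{local}) is trivial for graphs without edges. This answers the question of King and Reed:

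\begin{corollary}
Every claw-free graph $G$ satisfies $\chi(G)\leq\max_{v\in V(G)}\lceil(d(v)+1+\omega(v))/2\rceil$.
\end{corollary}

Both bounds are attained. If each vertex of a $5$-cycle is replaced by a clique of size $m$, then all loads equal $5m$ and the chromatic number is $\lceil 5m/2\rceil$.

\smallskip
Finally, one part of the argument applies to graphs with claws. The proof of Theorem \ref{nojoin}, up to and including Claim \ref{c1}, uses neither claw-freeness nor the reduction. It needs only that the two graphs $G[V_i\cup W]$ are $k$-colorable and that $G$ is $k$-bounded but not $k$-colorable, and it produces a vertex of load greater than $2k$. We therefore have the following:

\begin{corollary}
If a graph violates (\ref{local}) but none of its proper induced subgraphs does, then it has no clique 2-join.
\end{corollary}

\end{document}
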